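\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rhobar}{\overline{\rho}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Kummer classes and Heisenberg representations]{Kummer classes, Brauer groups and Heisenberg representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Khare and Larsen that, over local and global fields, (i) orthogonal mod $p$ Kummer classes have orthogonal lifts mod $p^2$; and (ii) in the presence of the $p^2$th roots of unity, three dimensional Galois representations over $\F_p$ lift to $\Z/p^2\Z$. The only arithmetic input is the classical description of the Brauer group by local invariants.
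\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $L$ be a field with absolute Galois group $G_L$. Throughout, fields whose Galois groups we consider have characteristic different from $p$, and representations and cochains are continuous.

Kummer theory suffices to lift any representation $G_L\to\GL_2(\F_p)$ to $\Z/p^2\Z$ \cite{Kha}. In dimension three and for $p$ odd, lifts need not exist \cite{MS}, but Khare and Larsen \cite{KL} proved that they do when $L$ is a local or global field containing $\mu_{p^2}$. Over local fields there are lifts in every dimension (see \cite{Boe}, and \cite{CDF} for unitriangular lifts). Over global fields the same is true for $p=2$, and false in general for odd $p$ \cite{Sca}. For the global case of the theorem of Khare and Larsen we know of no proof in the literature other than the original one, which is the one cited in \cite{Flo} and \cite{Sca}. This note gives a simpler proof.

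\subsection{The question}

The three dimensional problem comes down to the following question \cite[Question 1.5]{KL}. Lifts are taken along the map induced by the $p$th power map $\mu_{p^2}\to\mu_p$.

\begin{quest}[Khare--Larsen]\label{question}
Suppose $x_1,x_2\in H^1(L,\mu_p)$ have cup product zero in $H^2(L,\mu_p^{\otimes2})$. Can one choose lifts $\tilde x_1,\tilde x_2\in H^1(L,\mu_{p^2})$ whose cup product is zero in $H^2(L,\mu_{p^2}^{\otimes2})$?
\end{quest}

\subsection{Structure of the paper}

We answer this for local and global fields in \S\ref{cup}, and pass to representations in \S\ref{heis}.

\begin{thmalph}[see Lemma \ref{reduction}, Proposition \ref{local} and Theorem \ref{global}]\label{A}
Question \ref{question} has a positive answer for every non-archimedean local field and every global field $L$.
\end{thmalph}

Write $U_3\subset\GL_3$ for the group of upper unitriangular matrices.

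\begin{thmalph}[see \S\ref{heis}]\label{B}
Let $L$ be as in Theorem \ref{A}, with $\mu_{p^2}\subset L$.
\begin{enumerate}
\item Every homomorphism $G_L\to U_3(\F_p)$ lifts to $U_3(\Z/p^2\Z)$.
\item Every homomorphism $G_L\to \GL_3(\F_p)$ lifts to $\GL_3(\Z/p^2\Z)$.
\end{enumerate}
\end{thmalph}

These contain the two theorems stated in the introduction of \cite{KL}. There $p$ is odd, $\mu_p\subset L$, and the proofs are written in characteristic zero. None of these restrictions is needed here.

As in \cite{KL}, the cup product of two arbitrary lifts comes from a $p$-torsion Brauer class $t$, and the task is to express $t$ through symbols involving $x_1$ and $x_2$. Over number fields, Khare and Larsen prepare for this with local duality and a computation of local Bockstein maps. They then run two inductions on the support of $t$ \cite[Proposition 4.6 and Theorem 4.7]{KL}, each of which uses weak approximation, ray class groups, and auxiliary primes supplied by the Chebotarev density theorem. Two observations replace all of this.

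-- The first induction is there to handle fields without $\mu_{p^2}$. It becomes unnecessary if a primitive $p$th root of unity $\zeta$ is treated as a third Kummer class alongside $x_1$ and $x_2$. The extra symbol that appears is harmless because $\zeta^p=1$.

-- In place of the second, we write $t$ as a sum of Brauer classes, each supported at two places of the support of $t$. Each of these is a single symbol of the required kind, because no group is the union of two proper subgroups.

No auxiliary prime is chosen and nothing is approximated. The global input is the Albert--Brauer--Hasse--Noether sequence. Its injectivity and reciprocity statements are used in \cite{KL} as well; we also use the existence of a class with given invariants.

\subsection{Earlier work}

The idea of correcting both lifts at once is that of \cite[Lemma 4.2]{KL}, and \S\ref{heis} follows \cite[\S5]{KL}. An instance of the remark on two subgroups occurs in the last step of the proof of \cite[Theorem 4.7]{KL}. For $\mu_{p^2}\subset L$, Florence \cite[\S\S3--4]{Flo} relates Question \ref{question} to the decomposition into symbols of Brauer classes split by a bicyclic extension. He obtains in this way a positive answer for $p=2$, and a negative one for odd $p$ over a rational function field in three variables over $\mathbb C$.

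Such decompositions were studied by Tignol \cite{Tig}. What we call Property S below is the cup product--restriction property of Efrat and Matzri, who proved it for global fields in their work on Massey products \cite{EM}. So the statement of Theorem \ref{global} is theirs, although its bearing on the theorem of Khare and Larsen seems to have gone unnoticed. They too cut a class into pieces by prescribing invariants. The proof given here shortens theirs by dispensing with an auxiliary place and a change of generators.

\section{Cup products and sums of symbols}\label{cup}

\subsection{General fields}

Kummer theory identifies the map $H^1(L,\mu_{p^2})\to H^1(L,\mu_p)$ with the surjection $L^\times/L^{\times p^2}\to L^\times/L^{\times p}$. For $a,b\in L^\times$, denote the cup products of their Kummer classes by
\[
(a,b)\in H^2(L,\mu_p^{\otimes2}),\qquad \{a,b\}\in H^2(L,\mu_{p^2}^{\otimes2}).
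\]
Both symbols are bimultiplicative and skew-symmetric. We write $t_M$ for the restriction of a class $t$ to an extension $M$ of $L$, and say that $M$ \emph{splits} $t$ if $t_M=0$.

Let $\pi\colon\mu_{p^2}^{\otimes2}\to\mu_p^{\otimes2}$ be the $p$th power map on both factors. Multiplication by $p$ on $\mu_{p^2}^{\otimes2}$ equals $i\circ\pi$ for a unique isomorphism $i$ of $\mu_p^{\otimes2}$ onto $\ker\pi$. We get an exact sequence
\begin{multline}\label{les}
H^1(L,\mu_{p^2}^{\otimes2})\xrightarrow{\pi}H^1(L,\mu_p^{\otimes2})\to H^2(L,\mu_p^{\otimes2})\\
\xrightarrow{i}H^2(L,\mu_{p^2}^{\otimes2})\xrightarrow{\pi}H^2(L,\mu_p^{\otimes2}),
\end{multline}
compatible with field extensions, in which
\begin{equation}\label{symbols}
\pi\{a,b\}=(a,b),\qquad i(a,b)=p\{a,b\}.
\end{equation}
If $\mu_{p^2}\subset L$, the first arrow of \eqref{les} is the Kummer surjection above, and so $i$ is injective on $H^2$.

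\begin{defn}
A field $L$ containing $\mu_p$ has \emph{Property S} if, for all $a_1,\dots,a_r\in L^\times$, every $t\in H^2(L,\mu_p^{\otimes2})$ split by $L(a_1^{1/p},\dots,a_r^{1/p})$ has the form $(a_1,b_1)+\dots+(a_r,b_r)$ with $b_j\in L^\times$.
\end{defn}

\begin{lem}\label{reduction}
If $L(\mu_p)$ has Property S, then Question \ref{question} has a positive answer for $L$.
\end{lem}

\begin{proof}
Let $a_1,a_2\in L^\times$ represent $x_1,x_2$. It is enough to find $b_1,b_2\in L^\times$ with
\begin{equation}\label{goal}
\{a_1,a_2\}=p\{a_1,b_1\}+p\{a_2,b_2\}.
\end{equation}
Indeed, $a_1b_2^{p}$ and $a_2b_1^{-p}$ also represent $x_1$ and $x_2$, and then
\[
\{a_1b_2^{p},\,a_2b_1^{-p}\}=\{a_1,a_2\}-p\{a_1,b_1\}-p\{a_2,b_2\}=0.
\]

Suppose first that $L$ contains a primitive $p$th root of unity $\zeta$. Since $\pi\{a_1,a_2\}=x_1\cup x_2=0$, we have $\{a_1,a_2\}=i(t)$ for some $t$. Over
\[
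M=L(a_1^{1/p},a_2^{1/p},\zeta^{1/p})
\]
this gives $i(t_M)=p^2\{a_1^{1/p},a_2^{1/p}\}=0$. As $\mu_{p^2}\subset M$, it follows that $t_M=0$. By Property S,
\[
t=(a_1,b_1)+(a_2,b_2)+(\zeta,b_3)
\]
with $b_j\in L^\times$. Apply $i$ and use \eqref{symbols}. The last term becomes $p\{\zeta,b_3\}=\{\zeta^p,b_3\}=0$, and what remains is \eqref{goal}.

In general, this gives \eqref{goal} over $L(\mu_p)$, whose degree $m$ over $L$ is prime to $p$. Corestriction and the projection formula yield $m\{a_1,a_2\}=p\{a_1,Nb_1\}+p\{a_2,Nb_2\}$ over $L$, where $N$ is the norm. So \eqref{goal} holds over $L$ for the elements $(Nb_j)^e$, where $em\equiv1\pmod{p^2}$.
\end{proof}

For the rest of this section, until the proof of Theorem \ref{A}, assume $\mu_p\subset L$. A choice of $\zeta$ identifies $H^2(K,\mu_p^{\otimes2})$ with the $p$-torsion subgroup $\Br(K)[p]$, compatibly for all extensions $K$ of $L$. We use three classical facts about such fields $K$.

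\begin{itemize}
\item[(F1)] A class in $\Br(K)[p]$ that is split by $K(c^{1/p})$, where $c\in K^\times$, equals $(c,d)$ for some $d\in K^\times$ \cite[XIV, \S\S1--2]{Ser}.

\item[(F2)] If $K$ is local, there is an injective homomorphism $\inv\colon\Br(K)\to\Q/\Z$, and restriction to an extension of degree $n$ multiplies invariants by $n$ \cite[XIII, \S3]{Ser}. (This holds for $\mathbb R$ and $\mathbb C$ too.) In particular, if $c\in K^\times$ is not a $p$th power, then $K(c^{1/p})$ splits all of $\Br(K)[p]$.

\item[(F3)] If $K$ is global, the sequence
\[
0\to\Br(K)\to\bigoplus_v\Br(K_v)\xrightarrow{\sum\inv_v}\Q/\Z\to0
\]
is exact, where $v$ runs over all places of $K$ \cite[Theorem 8.1.17]{NSW}.
\end{itemize}

\subsection{Local fields}

\begin{prop}\label{local}
A non-archimedean local field $L$ containing $\mu_p$ has Property S.
\end{prop}

\begin{proof}
If $L(a_1^{1/p},\dots,a_r^{1/p})$ splits $t\ne0$, then some $a_j$ is not a $p$th power in $L$. By (F2) and (F1), $t=(a_j,b_j)$ for some $b_j$.
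\end{proof}

\subsection{Global fields}

\begin{thm}[cf. \cite{EM}]\label{global}
A global field $L$ containing $\mu_p$ has Property S.
\end{thm}

\begin{proof}
Let $t\in\Br(L)[p]$ be non-zero and split by $M=L(a_1^{1/p},\dots,a_r^{1/p})$. Let $v_0,\dots,v_n$ be the places at which $t$ has non-zero invariant. These invariants have order $p$, so the image of $\inv_{v_0}$ contains $\frac1p\Z/\Z$. For $1\le k\le n$, (F3) therefore provides $t_k\in\Br(L)[p]$ with invariant $\inv_{v_k}(t)$ at $v_k$, invariant $-\inv_{v_k}(t)$ at $v_0$, and invariant $0$ elsewhere. Since the invariants of $t$ add up to zero, (F3) also gives
\[
t=t_1+\dots+t_n.
\]

Let $A\subset L^\times$ be the group generated by $a_1,\dots,a_r$, and put $A_k=A\cap L_{v_k}^{\times p}$ for $0\le k\le n$. Each $A_k$ is a proper subgroup of $A$: otherwise $M$ would embed in $L_{v_k}$ over $L$, and $L_{v_k}$ would split $t$. No group is the union of two proper subgroups, so for $1\le k\le n$ we may choose
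\[
c_k\in A\setminus(A_0\cup A_k).
\]
By (F2), the restriction of $t_k$ to $L(c_k^{1/p})$ has invariant zero above $v_0$ and $v_k$, hence everywhere. It vanishes by (F3), so $t_k=(c_k,d_k)$ for some $d_k\in L^\times$ by (F1). Writing each $c_k$ as a product of powers of the $a_j$ and expanding $t=\sum_k(c_k,d_k)$, we get $t=\sum_j(a_j,b_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The field $L(\mu_p)$ has Property S by Proposition \ref{local} or Theorem \ref{global}, so Lemma \ref{reduction} applies.
\end{proof}

\begin{rem}
For any field $L$ containing $\zeta$, the kernel of $i$ on $H^2$ consists exactly of the symbols $(\zeta,b)$. We saw that these lie in the kernel; conversely, a class in the kernel is split by $L(\mu_{p^2})=L(\zeta^{1/p})$, and (F1) applies. Such symbols are familiar as the source of $p$-torsion in $K_2$ (cf. \cite{Tat}). They are the corrections to $t$ that \cite[Proposition 4.6]{KL} builds one place at a time.
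\end{rem}

\section{Three dimensional representations}\label{heis}

Let $R$ be $\F_p$ or $\Z/p^2\Z$, with trivial Galois action. Three functions $x_1,x_2,z\colon G_L\to R$ define a homomorphism
\[
\begin{pmatrix}1&x_1&z\\0&1&x_2\\0&0&1\end{pmatrix}\colon G_L\to U_3(R),
\]
called a \emph{Heisenberg representation}, exactly when $x_1$ and $x_2$ are homomorphisms and
\begin{equation}\label{corner}
z(\sigma\tau)-z(\sigma)-z(\tau)=x_1(\sigma)x_2(\tau)\qquad(\sigma,\tau\in G_L).
\end{equation}
The left side is the coboundary of $-z$, and the right side represents $x_1\cup x_2$. So for given homomorphisms $x_1,x_2$, a solution $z$ exists if and only if $x_1\cup x_2=0$ in $H^2(L,R)$, and it is then unique up to adding a homomorphism $G_L\to R$.

\begin{proof}[Proof of Theorem \ref{B}]
Use a generator $\xi$ of $\mu_{p^2}\subset L$ to identify $\mu_{p^2}$ with $\Z/p^2\Z$, and $\xi^p$ to identify $\mu_p$ with $\F_p$. The $p$th power map becomes reduction mod $p$.

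(1) Let $\rhobar\colon G_L\to U_3(\F_p)$ have entries $x_1,x_2,z$. Then $x_1\cup x_2=0$, so Theorem \ref{A} gives homomorphisms $\tilde x_1,\tilde x_2\colon G_L\to\Z/p^2\Z$ lifting $x_1,x_2$ for which \eqref{corner} has a solution $z'$. The function $z-(z'\bmod p)$ is a homomorphism $G_L\to\F_p$, and by Kummer theory it lifts to a homomorphism $h\colon G_L\to\Z/p^2\Z$. The Heisenberg representation with entries $\tilde x_1,\tilde x_2,z'+h$ lifts $\rhobar$.

(2) Let $\alpha\in H^2(G_L,M_3(\F_p))$ be the obstruction to lifting $\rhobar\colon G_L\to\GL_3(\F_p)$, that is, the pullback of the class of the extension
\[
0\to M_3(\F_p)\to\GL_3(\Z/p^2\Z)\to\GL_3(\F_p)\to1.
\]
The preimage in $G_L$ of a Sylow $p$-subgroup of $\rhobar(G_L)$ is $G_K$, for an extension $K/L$ of finite degree prime to $p$. Since $U_3(\F_p)$ is a Sylow $p$-subgroup of $\GL_3(\F_p)$, and conjugating $\rhobar$ does not affect liftability, we may assume $\rhobar(G_K)\subset U_3(\F_p)$. Part (1) for $K$ gives $\alpha_K=0$, and corestriction gives $[K:L]\,\alpha=0$. As $p\alpha=0$, we conclude that $\alpha=0$.
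\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[B\"oc03]{Boe}
Gebhard B\"ockle, \emph{Lifting mod $p$ representations to characteristics $p^2$}, J. Number Theory \textbf{101} (2003), no.~2, 310--337.

\bibitem[CDF24]{CDF}
Andrea Conti, Cyril Demarche, and Mathieu Florence, \emph{Lifting Galois representations via Kummer flags}, arXiv:2403.08888 (2024).

\bibitem[EM15]{EM}
Ido Efrat and Eliyahu Matzri, \emph{Vanishing of Massey products and Brauer groups}, Canad. Math. Bull. \textbf{58} (2015), no.~4, 730--740.

\bibitem[Flo25]{Flo}
Mathieu Florence, \emph{Lifting Galois representations via Galois cohomology}, arXiv:2508.09739 (2025).

\bibitem[Kha97]{Kha}
Chandrashekhar Khare, \emph{Base change, lifting, and Serre's conjecture}, J. Number Theory \textbf{63} (1997), no.~2, 387--395.

\bibitem[KL20]{KL}
Chandrashekhar Khare and Michael Larsen, \emph{Liftable groups, negligible cohomology and Heisenberg representations}, arXiv:2009.01301 (2020); published in Arithmetic Geometry, Tata Institute of Fundamental Research, 2024, pp.~315--344. Numbering refers to the arXiv version.

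\bibitem[MS24]{MS}
Alexander Merkurjev and Federico Scavia, \emph{Galois representations modulo $p$ that do not lift modulo $p^2$}, arXiv:2410.12560 (2024).

\bibitem[NSW08]{NSW}
J\"urgen Neukirch, Alexander Schmidt, and Kay Wingberg, \emph{Cohomology of number fields}, second ed., Grundlehren Math. Wiss., vol. 323, Springer, 2008.

\bibitem[Sca26]{Sca}
Federico Scavia, \emph{The lifting problem for Galois representations of global fields}, arXiv:2611.17255 (2026).

\bibitem[Ser79]{Ser}
Jean-Pierre Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\bibitem[Tat76]{Tat}
John Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. \textbf{36} (1976), 257--274.

\bibitem[Tig81]{Tig}
Jean-Pierre Tignol, \emph{Corps \`a involution neutralis\'es par une extension ab\'elienne \'el\'ementaire}, Groupe de Brauer (Les Plans-sur-Bex, 1980), Lecture Notes in Math., vol. 844, Springer, 1981, pp.~1--34.

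\end{thebibliography}

\end{document}
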